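# A direct contraction proof of global well-posedness for one-dimensional non-resistive MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sun proved that the one-dimensional viscous, non-resistive MHD equations have global weak solutions for large discontinuous data. Their proof approximates by global strong solutions and passes to the limit by compactness. We construct the weak solution directly, by a contraction for the logarithm of the specific volume in $L^\infty$. One difference estimate gives local existence, uniqueness and Lipschitz dependence on the data. One scalar differential equation gives bounds for all time, and it also yields Li and Sun's decay theorems. The only PDE result we quote is the textbook existence theorem for linear parabolic equations.

## 1. The results and their background

Fix $A,\mu>0$ and $\gamma>1$. In Lagrangian mass coordinates $x\in(0,1)$, the system is
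$$
\tau_t=u_x,\qquad u_t=\sigma_x,\qquad (b\tau)_t=0,\qquad
\sigma=\mu\frac{u_x}{\tau}-A\tau^{-\gamma}-\frac12b^2,
$$
with $u=0$ at $x=0,1$ and initial data $(\tau_0,u_0,b_0)$.

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the $L^2(0,1)$ and $L^\infty(0,1)$ norms. An integral without limits is over $x\in(0,1)$. Put $Q_t=(0,1)\times(0,t)$, and set
$$
\|f\|_{q,t}=\|f\|_{L^q(Q_t)},\qquad [v]_t=\sup_{s\le t}\|v(s)\|+\|v_x\|_{2,t}.
$$

The data are *admissible* if $\tau_0,b_0\in L^\infty$, $\operatorname{ess\,inf}\tau_0>0$ and $u_0\in L^2$. Their *size* is $\|\log\tau_0\|_\infty+\|u_0\|+\|b_0\|_\infty$.

As in [1, Definition 2.1], a *weak solution* on $[0,T]$ is a triple with
$$
\tau,b\in L^\infty(Q_T)\cap H^1(0,T;L^2),\quad \operatorname{ess\,inf}\tau>0,\quad
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1),
$$
such that $\tau_t=u_x$, $\tau(0)=\tau_0$, $b=b_0\tau_0/\tau$, and
$$
\iint_{Q_T}(u\psi_t-\sigma\psi_x)+\int u_0\psi(\cdot,0)=0
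\quad\text{for all }\psi\in C_c^\infty((0,1)\times[0,T)).
$$
The last condition says that $u_t=\sigma_x$ in $L^2(0,T;H^{-1})$ and $u(0)=u_0$.

**Theorem A (main theorem).**

(i) *For admissible data of size at most $N$ and every $T>0$, there is a unique weak solution on $[0,T]$. It satisfies*
$$
C^{-1}\le\tau\le C,\qquad |b|\le C,\qquad
[u]_T+\|\tau_t\|_{2,T}+\|b_t\|_{2,T}\le C, \tag{1}
$$
*where $C=C(A,\gamma,\mu,N)$ is independent of $T$.*

(ii) *Two such solutions satisfy*
$$
\|\tau-\tilde\tau\|_{\infty,T}+\|b-\tilde b\|_{\infty,T}+[u-\tilde u]_T\le C(A,\gamma,\mu,N,T)\,D,
$$
*where $D=\|\tau_0-\tilde\tau_0\|_\infty+\|b_0-\tilde b_0\|_\infty+\|u_0-\tilde u_0\|$.*

The *equilibrium* $(\tau_*,0,b_*)$ is determined by
$$
b_*\tau_*=b_0\tau_0,\qquad A\tau_*^{-\gamma}+\tfrac12b_*^2=\text{constant},\qquad \int\tau_*=\int\tau_0 .
$$

**Theorem B.** *The following hold for all $t\ge0$, with $C,c>0$ depending only on $A,\gamma,\mu$ and the data.*

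(i) *For admissible data,*
$$\|\tau(t)-\tau_*\|_\infty+\|b(t)-b_*\|_\infty+\|u(t)\|\le Ce^{-ct}.$$

(ii) *If also $\tau_0,b_0\in H^1$ and $u_0\in H_0^1$, then the solution is strong, with $u_t,u_{xx}\in L^2(Q_T)$ for every $T$, and*
$$\|\tau(t)-\tau_*\|_{H^1}+\|b(t)-b_*\|_{H^1}+\|u(t)\|_{H^1}\le Ce^{-ct}.$$

Theorem A contains Theorems 1.1 and 1.2 and Corollary 1.1 of [1]. Theorem B contains Theorems 1.3 and 1.4 of [1], where (i) is stated in $L^2$ and (ii) assumes $\tau_0,b_0\in W^{1,\infty}$.

### Previous proofs

The simplest earlier proof of Theorem A that I know is that of Li and Sun [1]. Its existence part has four stages:

1. Regularize the data and use the global strong solution theory of Jiang and Zhang [2], which needs local existence and higher-order estimates.
2. Bound $\tau$ on finite time intervals through a representation formula.
3. Estimate spatial translates of $\tau$ through a second representation formula.
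4. Extract a convergent subsequence and pass to the limit.

Three further lemmas give stability, and a second density estimate gives bounds uniform in time. Li, Sun and Zatorska [3] later followed the same route for a two-fluid model.

For viscous gases, large discontinuous data were treated much earlier, notably by Hoff [4] and by Amosov and Zlotnik [5–7]. The latter authors also treated inhomogeneous media, semidiscrete approximation and stability. Fixed-point constructions in Lagrangian coordinates are known in other settings, such as critical Besov spaces [8]. For viscoelasticity with a linear viscous term, Andrews [9] and Pego [10] constructed solutions with merely bounded strain. Pego's proof uses a primitive of the velocity, as we do.

### What is new

The contribution is the proof of Theorem A. It uses no regularization, strong solutions, higher-order estimates or compactness.

For the obvious iteration $\tau\mapsto\tau_0+\int_0^tu_x\,ds$, the energy estimate controls the new iterate only in $L^2$. We iterate instead on $\ell=\log\tau$, by
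$$\ell\mapsto\ell_0+\int_0^te^{-\ell}u_x\,ds .$$
Up to a constant factor and a bounded term, the integrand is the flux of the *linear* equation that defines $u$. The time integral of that flux lies in $H^1\subset L^\infty$, however rough the coefficient is. The iteration therefore closes in the class of weak solutions itself.

Several ingredients are borrowed, and all are proved here. Estimating $\int_0^t\sigma\,ds$ is the key to the stability proofs in [1, 3], which follow Amosov and Zlotnik. There it is applied to solutions already constructed. Lemma 3 shortens an argument of Zlotnik presented in [1, Lemmas 5.2–5.3]. Section 4 uses the classical perturbed-energy method, as in [1, Section 5]; stabilization results of this kind go back to Kanel' and Kazhikhov [11].

## 2. Three lemmas

We use J.-L. Lions' theorem in the following form; see [12, Theorem 10.9] and [13, Chapter III, Lemma 1.2].

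> Let $V$ be $H_0^1$ or $H^1$, with $V\subset L^2\subset V'$. Let $B(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, such that $B(t;v,v)\ge c\|v\|_V^2-C\|v\|^2$ with $c>0$. For $g\in L^2(0,T;V')$ and $v_0\in L^2$, there is a unique $v\in L^2(0,T;V)\cap H^1(0,T;V')$ with $v_t+B(t;v,\cdot)=g$ and $v(0)=v_0$. Every $v$ in this space belongs to $C([0,T];L^2)$ and satisfies $\frac{d}{dt}\|v\|^2=2\langle v_t,v\rangle$.

Functions in $H^1(0,T;L^2)$ are absolutely continuous in $t$ for almost every $x$. This justifies the chain and product rules in time used below. Constants may always depend on $A,\gamma,\mu$.

### The linear estimate

**Lemma 1.** *Let $T\le K$, and let $\kappa$ be measurable on $Q_T$ with $K^{-1}\le\kappa\le K$. For $f\in L^2(Q_T)$ and $v_0\in L^2$, the problem*
$$v_t=F_x,\qquad F=\kappa v_x+f,\qquad v(0)=v_0$$
*has a unique solution $v\in L^2(0,T;H_0^1)\cap C([0,T];L^2)$. The function $S(t)=\int_0^tF\,ds$ belongs to $C([0,T];H^1)$, and*
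$$[v]_t+\|S\|_{\infty,t}\le C_K\big(\|v_0\|+\|f\|_{2,t}\big)\qquad(0<t\le T).$$

*Proof.* Lions' theorem gives $v$. Testing with $v$ gives
$$\|v(t)\|^2+K^{-1}\|v_x\|_{2,t}^2\le\|v_0\|^2+K\|f\|_{2,t}^2 .$$
Integrating the equation in time gives $S_x=v-v_0$. Hence $S\in C([0,T];H^1)$, and
$$\|S(t)\|_\infty\le\|S(t)\|+\|S_x(t)\|\le\sqrt t\,\|F\|_{2,t}+\|v(t)-v_0\|.$$
The first inequality bounds both terms on the right. ∎

### The map and its difference estimate

Given admissible data, put
$$\ell_0=\log\tau_0,\qquad a=\tfrac12b_0^2\tau_0^2,\qquad p=p(a,\ell)=Ae^{-\gamma\ell}+ae^{-2\ell}.$$
For any $\ell\in L^\infty(Q_T)$, let $u=u[\ell]$ be the solution, given by Lemma 1, of
$$u_t=\sigma_x,\qquad \sigma=\mu e^{-\ell}u_x-p,\qquad u(0)=u_0. \tag{2}$$
Define
$$
(\Phi\ell)(t)=\ell_0+\int_0^te^{-\ell}u_x\,ds
=\ell_0+\frac1\mu\int_0^t\sigma\,ds+\frac1\mu\int_0^tp\,ds. \tag{3}
$$
Lemma 1 and the boundedness of $p$ show that $\Phi\ell\in C([0,T];L^\infty)$. By uniqueness in Lemma 1, $\Phi$ commutes with restriction to shorter time intervals.

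**Weak solutions correspond exactly to fixed points of $\Phi$**, through $\tau=e^\ell$, $u=u[\ell]$ and $b=b_0\tau_0e^{-\ell}$. Indeed, (2) is the momentum equation. The identity $\ell=\Phi\ell$ says that $\ell_t=e^{-\ell}u_x$ and $\ell(0)=\ell_0$, that is, $\tau_t=u_x$ and $\tau(0)=\tau_0$. It also gives $b_t=-bu_x/\tau\in L^2(Q_T)$.

**Lemma 2.** *Take two sets of data of size at most $N$, with maps $\Phi,\tilde\Phi$ and with $D$ as in Theorem A. Suppose $T\le M$ and $|\ell|,|\tilde\ell|\le M$ on $Q_T$. Let $u,\tilde u$ be the corresponding solutions of (2). Then, for $t\le T$,*
$$
\|\Phi\ell-\tilde\Phi\tilde\ell\|_{\infty,t}^2+[u-\tilde u]_t^2
\le C_0D^2+C_0\int_0^t\big(1+\|\tilde u_x\|^2\big)\|\ell-\tilde\ell\|_\infty^2\,ds, \tag{4}
$$
*where $C_0=C_0(M,N)$.*

*Proof.* We have $|\ell_0-\tilde\ell_0|\le CD$ and $|p-\tilde p|\le C(D+|\ell-\tilde\ell|)$. The difference $v=u-\tilde u$ solves the problem of Lemma 1 with
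$$F=\sigma-\tilde\sigma,\qquad\kappa=\mu e^{-\ell},\qquad f=\mu(e^{-\ell}-e^{-\tilde\ell})\tilde u_x-(p-\tilde p).$$
Here $|f|\le CD+C(1+|\tilde u_x|)|\ell-\tilde\ell|$. Thus Lemma 1 bounds $[v]_t^2$, and the squared supremum on $Q_t$ of the time integral of $\sigma-\tilde\sigma$, by the right side of (4). The differences of the other two terms in (3) are at most $CD+C\int_0^t\|\ell-\tilde\ell\|_\infty\,ds$. Cauchy–Schwarz finishes the proof. ∎

### The bound for all time

**Lemma 3.** *Every weak solution with data of size at most $N$ satisfies (1), with $C=C(N)$.*

*Proof.* Since $\tau_t=u_x$ and $u$ vanishes on the boundary, $L=\int\tau$ is constant. Set
$$W(\tau)=\frac{A}{\gamma-1}\tau^{1-\gamma}+\frac a\tau,\qquad E=\int\Big(\frac{u^2}2+W(\tau)\Big).$$
Test (2) with $u$ and use $W(\tau)_t=-pu_x$. This gives
$$E'=-\mu\int\frac{u_x^2}{\tau}. \tag{5}$$

Let $w=\int_0^xu_0\,dy+\int_0^t\sigma\,ds$, so that $w_x=u$ and $w_t=\sigma$. Since $\tau\sigma=\mu u_x-\tau p$,
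$$\frac d{dt}\int\tau w=\int u_xw+\int\tau\sigma=-\int(u^2+\tau p).$$
Define
$$h=w-\frac1L\int\tau w,\qquad z=\mu\ell-h.$$
Because $\mu\ell_t=\sigma+p$, for almost every $x$ we obtain the scalar equation
$$
\boxed{\,z_t=p-m(t),\qquad m(t)=\frac1L\int(u^2+\tau p).\,} \tag{6}
$$

The function $h$ is $w$ minus an average of $w$, so
$$\|h\|_\infty\le\|u\|\le\sqrt{2E(0)}. \tag{7}$$
Jensen's inequality and (5) give
$$AL^{-\gamma}\le\frac AL\int\tau^{1-\gamma}\le m(t)\le\frac{(\gamma+1)E(0)}L .$$

Now $p\to0$ as $\ell\to+\infty$ and $p\to\infty$ as $\ell\to-\infty$, uniformly in $x$. Since $z-\mu\ell$ is bounded by (7), we can choose $R=R(N)\ge\|z(0)\|_\infty$ such that $p<m$ wherever $z>R$, and $p>m$ wherever $z<-R$. By (6), $(|z|-R)_+$ is nonincreasing in time. It vanishes initially, so $|z|\le R$.

Hence $|\ell|\le C(N)$, which bounds $\tau$, $1/\tau$ and $b$. The rest of (1) follows from (5), $\tau_t=u_x$ and $b_t=-bu_x/\tau$. ∎

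## 3. Proof of Theorem A

**Stability and uniqueness.** Apply (4) to two weak solutions, so that $\Phi\ell=\ell$ and $\tilde\Phi\tilde\ell=\tilde\ell$. Gronwall's inequality gives
$$\|\ell-\tilde\ell\|_{\infty,T}^2+[u-\tilde u]_T^2\le C_0D^2\exp\big(C_0T+C_0\|\tilde u_x\|_{2,T}^2\big).$$
By Lemma 3, the right side is at most $C(N,T)D^2$. Since $\tau=e^\ell$ and $b=b_0\tau_0e^{-\ell}$, this proves (ii) and uniqueness.

**Local existence.** Regard $\ell_0$ as a function constant in time, and let $\hat u=u[\ell_0]$ on $[0,1]$. For $T\le1$, put
$$\varepsilon(T)=\int_0^T(1+\|\hat u_x\|^2)\,ds,\qquad
X_T=\{\ell\in L^\infty(Q_T):\|\ell-\ell_0\|_{\infty,T}\le1\}.$$
Then $\varepsilon(T)\to0$ as $T\to0$. We apply (4) twice, with $D=0$ and $M=N+1$.

First take $\tilde\ell=\ell_0$. For every $\ell\in X_T$,
$$\|\Phi\ell-\Phi\ell_0\|_{\infty,T}^2+\|u[\ell]_x-\hat u_x\|_{2,T}^2\le C_0\varepsilon(T). \tag{8}$$
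Also $\|\Phi\ell_0-\ell_0\|_{\infty,T}\to0$, because $\Phi\ell_0\in C([0,1];L^\infty)$ has initial value $\ell_0$. So $\Phi$ maps $X_T$ into itself for small $T$.

Next, (8) shows that $\int_0^T(1+\|u[\ell]_x\|^2)\,ds\le2(1+C_0)\varepsilon(T)$ for all $\ell\in X_T$. Thus (4) gives
$$\|\Phi\ell-\Phi\tilde\ell\|_{\infty,T}^2\le2C_0(1+C_0)\,\varepsilon(T)\,\|\ell-\tilde\ell\|_{\infty,T}^2\qquad(\ell,\tilde\ell\in X_T).$$
For small $T$, the map $\Phi$ is a contraction of $X_T$. Its fixed point is a weak solution.

**Global existence.** By uniqueness, there is a solution on a maximal interval $[0,T_1)$. Suppose $T_1<\infty$. Lemma 3 gives $\ell\in L^\infty(Q_{T_1})$. The identity $\Phi\ell=\ell$ holds on $Q_T$ for every $T<T_1$, and hence on $Q_{T_1}$. Therefore
$$\ell\in C([0,T_1];L^\infty),\qquad u\in C([0,T_1];L^2).$$
The values at $T_1$ are admissible data with the same product $b\tau$. The local solution starting from them extends ours beyond $T_1$, a contradiction. So $T_1=\infty$, and Lemma 3 gives (1). ∎

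## 4. Proof of Theorem B

In this section, $C,c>0$ depend on the data but not on time. A quantity *decays* if it is at most $Ce^{-ct}$. We use one elementary fact. If $y_t+ky=g$ with $k\ge c$, then
$$|y(t)|\le e^{-ct}|y(0)|+\int_0^te^{-c(t-s)}|g(s)|\,ds. \tag{9}$$
Thus $y$ decays in $L^2$ or $L^\infty$ whenever $y(0)$ lies in that space and $g$ decays in it.

**The equilibrium.** For $\alpha\ge0$ and $q>0$, the equation $p(\alpha,\lambda)=q$ has a unique solution $\lambda(\alpha,q)$. It is smooth, by the implicit function theorem. As $q$ runs from $0$ to $\infty$, it decreases strictly from $+\infty$ to $-\infty$, and these limits are uniform for bounded $\alpha$. So exactly one constant $p_*>0$ satisfies $\int e^{\lambda(a,p_*)}=L$. The equilibrium is given by
$$\ell_*=\lambda(a,p_*)\in L^\infty,\qquad\tau_*=e^{\ell_*},\qquad b_*=b_0\tau_0/\tau_* .$$

Put $r=\ell-\ell_*$ and $\zeta=z-\mu\ell_*=\mu r-h$. Then
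$$\theta:=\tau-\tau_*=\tau_*(e^r-1),\qquad b-b_*=b_*(e^{-r}-1),\qquad\int\theta=0. \tag{10}$$
By Lemma 3 and the mean value theorem, $p-p_*=-\mu kr$ with $c\le k(x,t)\le C$. Equation (6) becomes
$$\zeta_t=(p-p_*)-\frac1L\Big(\|u\|^2+\int\tau(p-p_*)\Big). \tag{11}$$

**Step 1: decay in $L^2$.** The relative energy is
$$\mathcal E=E-\int W(\tau_*)=\int\Big(\frac{u^2}2+W(\tau)-W(\tau_*)+p_*\theta\Big).$$
We have $W'(\tau_*)=-p_*$, and $c\le W''\le C$ on the relevant range. So $\mathcal E$ is comparable to $\|u\|^2+\|r\|^2$. By (5) and Poincaré's inequality,
$$\mathcal E'\le-c\|u_x\|^2\le-c\|u\|^2. \tag{12}$$

Let $G=\int\tau_*\zeta$. Integrating (11) against $\tau_*$ gives
$$G'=-\int\theta(p-p_*)-\|u\|^2\ge c\|r\|^2-\|u\|^2 .$$
Since $\int\theta=\int\tau h=0$, we also have
$$G=\mu\int\tau_*(1+r-e^r)+\int\theta h,$$
so $|G|\le C\mathcal E$ by (7). For small $\delta>0$, the function $\mathcal E-\delta G$ is therefore comparable to $\mathcal E$, and its derivative is at most $-c\mathcal E$. Hence $\mathcal E$, $\|u\|$ and $\|r\|$ decay.

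**Step 2: decay in $L^\infty$.** Since $p-p_*=-k(\zeta+h)$, (11) and (7) give
$$|\zeta_t+k\zeta|\le C(\|u\|+\|r\|).$$
By (9), $\|\zeta\|_\infty$ decays, and hence so does $\|r\|_\infty$. With (10), this proves (i).

**Step 3: decay of $r_x$.** Now assume the hypotheses of (ii). Then $a,\ell_0,\ell_*,b_*\in H^1$.

We first check that $\ell(t)\in H^1$. Let $d_\eta(t)$ be the $L^2(0,1-\eta)$ norm of $(\ell(x+\eta,t)-\ell(x,t))/\eta$. Use (3), together with $\ell=\Phi\ell$ and $(\int_0^t\sigma\,ds)_x=u-u_0$, to get
$$d_\eta(t)\le\|\ell_0'\|+\mu^{-1}\|u(t)-u_0\|+C\int_0^t(\|a'\|+d_\eta)\,ds .$$
Gronwall's inequality bounds $d_\eta$ on $[0,T]$ independently of $\eta$. Thus $\ell,p\in L^\infty(0,T;H^1)$ for every $T$.

We may now differentiate (11) in $x$, which gives $(\zeta_x)_t=p_x$. Differentiating $p(a,\ell)-p(a,\ell_*)$ gives
$$p_x=-\mu k_1r_x+g,\qquad
g=\big(p_\ell(a,\ell)-p_\ell(a,\ell_*)\big)\ell_*'+(e^{-2\ell}-e^{-2\ell_*})a',$$
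where $k_1=-p_\ell(a,\ell)/\mu\in[c,C]$ and $\|g\|\le C\|r\|_\infty$. Since $\mu r_x=\zeta_x+u$,
$$(\zeta_x)_t+k_1\zeta_x=g-k_1u.$$
By (9), $\|\zeta_x\|$ decays. Therefore $\|r_x\|$ and $\|p_x\|$ decay. By (10), $\tau-\tau_*$ and $b-b_*$ decay in $H^1$.

**Step 4: regularity and decay of $u_x$.** By Step 3, $\kappa=\mu/\tau$ is bounded in $H^1$, uniformly in time. So the form $B(t;v,\varphi)=\int(\kappa v)_x\varphi_x$ is uniformly bounded on $H^1$. The inequality $\|v\|_\infty^2\le\|v\|^2+2\|v\|\|v_x\|$ and Young's inequality give
$$B(t;v,v)\ge c\|v_x\|^2-C\|v\|_\infty\|v_x\|\ge\tfrac c2\|v_x\|^2-C\|v\|^2 .$$
Lions' theorem with $V=H^1$ provides, on every $[0,T]$, a solution of
$$\langle v_t,\varphi\rangle+B(t;v,\varphi)=\int p_x\varphi_x\quad(\varphi\in H^1),\qquad v(0)=u_0'. \tag{13}$$

Taking $\varphi=1$ shows that $\int v=0$. Thus $U=\int_0^xv\,dy$ vanishes at both endpoints and has initial value $u_0$. Taking $\varphi=\int_x^1\psi\,dy$ with $\psi\in C_c^\infty(0,1)$ shows that $U_t=(\kappa U_x-p)_x$. By uniqueness in Lemma 1, $U=u$. Hence
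$$u\in C([0,T];H_0^1)\cap L^2(0,T;H^2),\qquad u_t\in L^2(Q_T),$$
and the solution is strong.

Finally, testing (13) with $v=u_x$ gives
$$\frac d{dt}\|u_x\|^2\le C\big(\|u_x\|^2+\|p_x\|^2\big).$$
By (12), for a large constant $\Lambda$ the function $Y=\|u_x\|^2+\Lambda\mathcal E$ satisfies
$$Y'+Y\le\Lambda\mathcal E+C\|p_x\|^2 .$$
The right side decays, so $Y$ decays. This proves (ii). ∎
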